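\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\sk}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tw}{Tw}

\title{\large\textbf{Short proofs of dimension bounds for wrapped Fukaya categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanlon, Hicks and Lazarev proved that the wrapped Fukaya category of $T^*M$ has diagonal dimension less than the number of critical values of a Morse function on $M$, and Rouquier dimension at most the Lusternik--Schnirelmann category of $M$. Working with chains on the loop space, we derive both bounds from one filtration of a bundle over $M$, using excision and the Eilenberg--Zilber theorem. We also reprove their bound for Weinstein manifolds in terms of action values. That proof rotates a line in the plane past a stop and needs no Lagrangian cobordism construction.
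\end{abstract}

\section{Introduction}

One can measure the size of an $A_\infty$ category $\C$ by counting mapping cones. The Rouquier dimension $\Rdim(\C)$ \cite{Rou} counts the cones needed to reach every perfect module from a single generator. The diagonal dimension $\Ddim(\C)$ \cite{BF} counts those needed to reach the diagonal bimodule from a product bimodule. For the wrapped Fukaya category $\W(X)$ of a Weinstein manifold, one would like to read off bounds on these numbers from the geometry of $X$.

The basic case is the cotangent bundle of a compact connected manifold $M$. With the canonical grading and orientation data, there is an equivalence
\begin{equation}\label{eq:loops}
\Perf\W(T^*M)\simeq\Perf C_{-*}(\Omega M)
\end{equation}
taking a cotangent fibre to the free module of rank one \cite{Ab1,Ab2}; see also \cite[\S6]{GPS3}. Bai and C\^ot\'e \cite{BC} showed that over a field the Rouquier dimension of this category is at most $\dim M$ (compare \cite{FH}). For general $X$, they resolved the diagonal using one term for each intersection point of the skeleton with a Hamiltonian perturbation of itself.

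Hanlon, Hicks and Lazarev \cite[Theorems 2 and 3]{HHL} sharpened both results. They replaced $\dim M$ by the Lusternik--Schnirelmann category, and the number of intersection points by the number of their action values. This paper gives simpler proofs of those bounds.

\subsection{Results}

Coefficients lie in a commutative ring $R$. The superscript in $\Rdim^R$ means that tensoring with a perfect complex of $R$-modules is not counted as taking cones. Over a field it can be dropped. We normalize $\LS(M)$ as the least $n$ such that $M$ is covered by $n+1$ open sets with null-homotopic inclusions. If $M$ has boundary, Morse functions are required to have $\partial M$ as their top level set, and this level is regular.

\begin{mainthm}\label{thm:A}
Let $M$ be a compact connected smooth manifold, and let $F\in\W(T^*M)$ be a cotangent fibre.
\begin{enumerate}
\item If a Morse function on $M$ has $k$ critical values, the diagonal bimodule is an iterated extension of $k$ finite sums of shifts of $F\boxtimes F$. Hence
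\[\Ddim\W(T^*M)\le k-1.\]
\item We have $\Rdim^R\W(T^*M)\le\LS(M)$, and over a field
\[\Rdim\W(T^*M)\le\LS(M),\qquad \Ddim\W(T^*M)\le\LS(M).\]
These bounds hold with the generators $F$ and $F\boxtimes F$.
\end{enumerate}
\end{mainthm}

Here we use the canonical grading and orientation data. Section~\ref{sec:app} extends part (1) to arbitrary data when $M$ is closed. Disconnected manifolds are treated one component at a time.

Now let $(X,\lambda)$ be the completion of a Weinstein domain, with skeleton $\sk_X$. As in \cite{BC,GPS2}, we adopt the generic convention that its critical cocores are properly embedded, so that they are objects of $\W(X)$. A point of $\sk_X$ is \emph{smooth} if $\sk_X$ is a Lagrangian submanifold near it. A Hamiltonian $H_s$ has a vector field $v_s$, given by $d\lambda(v_s,\cdot)=-dH_s$, a flow $\phi_s$, and an action
\begin{equation}\label{eq:action}
a_s=\int_0^s\bigl(\lambda(v_r)-H_r\bigr)\circ\phi_r\,dr,
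\qquad\text{which satisfies}\qquad \phi_s^*\lambda-\lambda=da_s .
\end{equation}

\begin{mainthm}\label{thm:B}
The following hold for any grading and orientation data on $X$.
\begin{enumerate}
\item Suppose that $\phi_1(\sk_X)$ and $\sk_X$ meet transversely, at smooth points of both, and that $a_1$ takes $k$ values on $\sk_X\cap\phi_1^{-1}(\sk_X)$. Then the diagonal bimodule is an iterated extension of $k$ finite sums of shifted products of cocores. Hence
\[\Ddim\W(X)\le k-1.\]
\item With the invariants recalled in Sections~\ref{sec:LS} and~\ref{sec:sect},
\[\Rdim^R\W(X)\le\LS^R_{cat}(\W(X))\le\LS^R_{sect}(X).\]
\end{enumerate}
\end{mainthm}

The statements are due to \cite{HHL}, including the bound $\Ddim\le\LS(M)$, which is sketched in a remark in \S4.3 there. We do not revisit that paper's further results on Lefschetz fibrations and embeddings.

\subsection{Further context}

In \cite{HHL}, the first part of each theorem is proved by straightening a Lagrangian near the skeleton, constructing a cobordism from the Liouville flow, and applying the cone decomposition for cobordisms \cite{BiC,Bos}. The bound by $\LS(M)$ is a separate argument. It turns an open cover into a sectorial one, applies sectorial descent and the functoriality of \eqref{eq:loops}, and estimates the dimension of a homotopy colimit.

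Our proof of Theorem~\ref{thm:A} uses no symplectic geometry beyond \eqref{eq:loops} for $M$ itself, and both parts come from Proposition~\ref{prop:bundle}. The ideas behind it are classical. Filtering modules over $C_*(\Omega M)$ is a standard way to study LS category; see \cite[\S35]{FHT}. Kuribayashi \cite{Kur} related LS category to cone counts over this algebra, and obtained a rational inequality in the direction opposite to ours. The bundle we use is a geometric form of the usual passage, for a Hopf algebra, from a resolution of the trivial module to a resolution of the diagonal.

For Theorem~\ref{thm:B}(1), we borrow the method by which Ganatra, Pardon and Shende prove that cocores generate \cite[Theorem 1.13]{GPS2}: multiply a Lagrangian by an arc and move one end of the arc across a stop. (Generation was proved independently in \cite{CDGG}.) This method spends one cone on each intersection point. We add two observations. If the arc is a rotating straight line, the crossing times are proportional to the actions. Moreover, simultaneous crossings cost only one cone. The latter is an analogue of the microlocal Morse theory of sheaves \cite[\S5.4]{KS}. We prove it by enlarging the stop, a device also taken from \cite{GPS2}.

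Theorem~\ref{thm:B}(2) is formal once sectorial descent is known. For completeness we include a condensed form of the argument of \cite{BC,HHL}.

\subsection{Outline}

Section~\ref{sec:cat} contains the definitions and two algebraic lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:top}, which uses only the first of these lemmas. Section~\ref{sec:symp} treats the rotating line, and Section~\ref{sec:app} deduces Theorem~\ref{thm:B}.

\section{Categorical setup}\label{sec:cat}

\subsection{Rouquier and diagonal dimension}

Write $\Tw\C$ for the twisted complexes over $\C$, and $\Perf\C$ for their idempotent completion. We write $T\in E*E'$ if there is an exact triangle $E\to T\to E'\to E[1]$. The operation $*$ is associative, and an object of $E_1*\dots*E_k$ is an \emph{iterated extension} of the $E_i$.

Let $\langle G\rangle_k$ consist of the summands of iterated extensions of $k$ finite sums of shifts of $G$. Define $\langle G\rangle^R_k$ in the same way, using objects $V\otimes G$ with $V\in\Perf R$ in place of sums of shifts. The two agree over a field.

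By definition, $\Rdim(\C)\le k-1$ if $\Perf\C=\langle G\rangle_k$ for some $G$, and similarly for $\Rdim^R$. Likewise, $\Ddim(\C)\le k-1$ if the diagonal bimodule lies in $\langle G'\boxtimes G\rangle_k$, where $G'\boxtimes G$ is the tensor product over $R$ of a perfect left module and a perfect right module. These notions are Morita invariant.

The next lemma is the compactness argument of Bondal and Van den Bergh \cite[\S2.2]{BvdB}. Its tensor products are derived.

\begin{lemma}\label{lem:compact}
Let $A$ be a dg algebra over $R$. Suppose that its diagonal bimodule is an iterated extension of $k$ bimodules $A\otimes V_i\otimes A$, where the $V_i$ are complexes of $R$-modules. Then $\Perf A=\langle A\rangle^R_k$.
\end{lemma}

\begin{proof}
Let $N$ be an iterated extension of $k$ modules $U\otimes A$, with each $U$ an arbitrary complex. We claim that any map from a perfect module $T$ to $N$ factors through an object of $\langle A\rangle_k^R$. This suffices, because $T=T\otimes_AA$ is itself such an $N$, and we can take the identity map.

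The claim is trivial for $k=0$. Otherwise choose a triangle $N'\to N\to U\otimes A$ in which $N'$ has $k-1$ terms. Since $T$ is compact and $U$ is a filtered colimit of perfect complexes, $T\to U\otimes A$ factors through $U_0\otimes A$ with $U_0$ perfect. Let $T'$ be the fibre of $T\to U_0\otimes A$. It is perfect, so by induction the resulting map $T'\to N'$ factors through some $S'\in\langle A\rangle^R_{k-1}$. Then $T\to N$ factors through the homotopy pushout of $S'\leftarrow T'\to T$, which lies in $S'*(U_0\otimes A)$.
\end{proof}

\subsection{Triangulated LS category}\label{sec:LS}

Let $\{\C_\sigma\}$ be a diagram of $A_\infty$ categories over a finite poset of depth $d$, meaning that the longest chain has $d+1$ elements. Its Grothendieck construction $\mathcal G$ has the objects of all the $\C_\sigma$. It contains each $\C_\sigma$ as a full subcategory, and it has nonzero morphisms from $\C_\sigma$ to $\C_\tau$ only if $\sigma\le\tau$. The homotopy colimit is a localization of $\mathcal G$ \cite[Appendix A.4]{GPS2}.

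Following \cite{HHL}, let $\LS^R_{cat}(\C)$ be the least depth of a diagram whose homotopy colimit is Morita equivalent to $\C$, and for which each $\Perf\C_\sigma$ maps into $\langle G_\sigma\rangle^R_1$ for some $G_\sigma\in\Perf\C$.

\begin{lemma}\label{lem:LS}
$\Rdim^R(\C)\le\LS^R_{cat}(\C)$.
\end{lemma}

\begin{proof}
Take such a diagram of depth $d$, and filter a twisted complex over $\mathcal G$ by height in the poset. Distinct elements of equal height are incomparable. So each of the $d+1$ graded pieces is a direct sum of twisted complexes over individual $\C_\sigma$. Thus $\Tw\mathcal G$ maps into $\langle\bigoplus_\sigma G_\sigma\rangle^R_{d+1}$. Every perfect module over a localization of $\mathcal G$ is a summand of the image of an object of $\Tw\mathcal G$.
\end{proof}

\section{Topological tools: the bounds for cotangent bundles}\label{sec:top}

By Milnor's theorem \cite{Mil}, a connected countable simplicial complex is the base of a principal bundle with contractible total space. Choose such a bundle $P\to M$, with topological group $\Gamma$ acting on the right. Then $\Gamma$ is a group model for $\Omega M$. By \eqref{eq:loops}, we may replace $\W(T^*M)$ by the dg algebra $A=C_{-*}(\Gamma;R)$, and $F\boxtimes F$ by $A\otimes A$.

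\begin{prop}\label{prop:bundle}
Let $M=K_1\cup\dots\cup K_k$, and put $M_i=K_1\cup\dots\cup K_i$ and $K_i'=K_i\cap M_{i-1}$. Suppose that each $(K_i,K_i')$ is a finite CW pair and each inclusion $K_i\to M$ is null-homotopic. Then the diagonal bimodule of $A$ is an iterated extension of the $k$ bimodules
\[A\otimes V_i\otimes A,\qquad V_i=C_{-*}(K_i,K_i';R).\]
\end{prop}

\begin{proof}
Regard $Q=P\times\Gamma$ as a bundle over $M$, with commuting fibrewise actions
\[g\cdot(p,\gamma)\cdot g'=(pg',\,g\gamma g').\]
The projection $Q\to\Gamma$ respects both actions, and it is a homotopy equivalence because $P$ is contractible. So $C_{-*}(Q)$ is quasi-isomorphic to the diagonal bimodule.

Filter $C_{-*}(Q)$ by the sub-bimodules $C_{-*}(Q|_{M_i})$. The closed set $K_i'$ is a deformation retract of a neighbourhood in $K_i$, so excision identifies the $i$th quotient with $C_{-*}(Q|_{K_i},Q|_{K_i'})$ up to quasi-isomorphism.

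Since $K_i\to M$ is null-homotopic, $P$ has a section $s$ over $K_i$. The map
\[\Gamma\times K_i\times\Gamma\longrightarrow Q|_{K_i},\qquad (g,x,g')\longmapsto\bigl(s(x)g',\,gg'\bigr)\]
is a homeomorphism over $K_i$ that respects both actions. The Eilenberg--Zilber map therefore gives a quasi-isomorphism of bimodules $A\otimes V_i\otimes A\to C_{-*}(Q|_{K_i},Q|_{K_i'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) The Morse function builds $M$ in $k$ stages, attaching disjoint handles at each critical value. Let $K_i$ be the union of the handles at stage $i$. It is a disjoint union of discs in a connected manifold, so its inclusion is null-homotopic. The complex $V_i$ is equivalent to a sum of shifts of $R$, one for each handle. Apply Proposition~\ref{prop:bundle}.

(2) Let $k=\LS(M)+1$, and cover $M$ by open sets $U_1,\dots,U_k$ with null-homotopic inclusions. Triangulate $M$ so finely that every closed simplex lies in some $U_i$. Let $K_i$ be the union of the closed simplices contained in $U_i$. Proposition~\ref{prop:bundle} and Lemma~\ref{lem:compact} give $\Perf A=\langle A\rangle_k^R$. Over a field, each $V_i$ is equivalent to a finite sum of shifts of $R$, so the diagonal also lies in $\langle A\otimes A\rangle_k$.
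\end{proof}

\section{Symplectic tools: rotating a line past a stop}\label{sec:symp}

\subsection{Background: partially wrapped Fukaya categories}

A \emph{stop} for a Liouville manifold $Z$ is any closed set $\ff\subset\partial_\infty Z$. The objects of $\W(Z,\ff)$ are exact Lagrangians that are cylindrical at infinity and avoid $\ff$. Isotopies through such Lagrangians give isomorphisms. For $\fg\supset\ff$, there is a functor $\W(Z,\fg)\to\W(Z,\ff)$ that sends each Lagrangian to itself. We call a properly embedded Lagrangian \emph{conical} if the Liouville form vanishes on it.

We use four facts from the work of Ganatra, Pardon and Shende.

\begin{enumerate}
\item[(W1)] \emph{Wrapping} (\cite[\S3.4]{GPS1}, \cite[\S2]{GPS2}). Let $L^t$, $t\ge0$, be an isotopy whose boundary follows the Reeb flow of some contact form on $\partial_\infty Z\setminus\ff$ for all positive time. Then $H^*\hom(L^0,K)=\varinjlim_t HF^*(L^t,K)$.

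\item[(W2)] \emph{Crossing a stop once} (\cite[Theorem 1.10]{GPS2}). A point $p$ near which $\ff$ is a Legendrian submanifold has a linking disc $D_p$. This disc can be placed in the cylindrical end over any neighbourhood of $p$. Up to shift, it depends only on the component of the Legendrian locus containing $p$. If $L^+$ is obtained from $L^-$ by one positive transverse passage through $\ff$, at $p$, then $L^+\in D_p[-1]*L^-$.

\item[(W3)] \emph{Products} (\cite[Theorem 1.5]{GPS2}). For a Liouville manifold $Y$ with skeleton $\sk_Y$, there is a fully faithful functor $\W(Y)\otimes\W(Z,\ff)\to\W(Y\times Z,\sk_Y\times\ff)$. It sends a pair of conical Lagrangians to their product.

\item[(W4)] \emph{The diagonal} (\cite[Proposition 1.6]{GPS2}). Let $X^-=(X,-\lambda)$. Pulling back Yoneda modules along (W3) takes the diagonal $\Delta\in\W(X^-\times X)$ to the diagonal bimodule of $\W(X)$. By full faithfulness, it takes products of conical Lagrangians to product bimodules.
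\end{enumerate}

\subsection{Simultaneous crossings}

\begin{lemma}\label{lem:cross}
Let $L_t$ be an isotopy of exact Lagrangians, cylindrical at infinity, whose boundary meets $\ff$ only at $t=0$, in points $p_1,\dots,p_m$. Suppose that each $p_j$ is the origin of a chart with contact form $\alpha=dz-\xi\cdot dx$ in which, for small $|t|$,
\[\ff=\{x=0,\ z=0\},\qquad \partial_\infty L_t=\{\xi=0,\ z=t\}.\]
Then $L_\tau\in\bigl(\bigoplus_jD_{p_j}[-1]\bigr)*L_{-\tau}$ for small $\tau>0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and put $\varepsilon=\delta^2/2$. In the charts, take disjoint boxes
\[B_j=\{|x|\le3\delta,\ |\xi|\le2\delta,\ |z|\le\varepsilon\}.\]
Enlarge $\ff$ to a stop $\fg$ by adding the faces $|\xi|=2\delta$ and $|z|=\varepsilon$ of every box. For small $\tau$, the isotopy over $[-\tau,\tau]$ misses these faces. Perturb it slightly so that the crossings happen one at a time. By (W2), $L_\tau\in E[-1]*L_{-\tau}$ in $\Tw\W(Z,\fg)$, where $E$ is an iterated extension of the $D_{p_j}$, each occurring once.

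We will show that $H^*\hom(D_{p_i},D_{p_j})=0$ in $\W(Z,\fg)$ for $i\ne j$. Then $E$ is the direct sum of the discs, and the lemma follows on passing to $\W(Z,\ff)$.

Choose a smooth nonincreasing function $\chi$ that equals $1$ on $[0,\delta]$ and vanishes exactly on $[2\delta,\infty)$. On $B_i$ put
\[h=w(x,z)\,\chi(|\xi|),\qquad w=(|x|^2+z^2)(\varepsilon^2-z^2).\]
Then $h\ge0$, and its zero set is $\fg\cap B_i$. Where $h>0$, the Reeb flow of $\alpha/h$ is
\[\dot x=-h_\xi,\qquad \dot\xi=h_x+h_z\,\xi,\qquad \dot z=h-\xi\cdot h_\xi .\]
Since $\dot h=h_zh$, a trajectory in $B_i$ cannot reach $\fg$ in finite time. Since $\chi'$ vanishes on $[0,\delta]$, we also have
\[\dot z=w\,\bigl(\chi+|\xi|\,|\chi'|\bigr)\ \ge\ \delta\,w\,|\chi'|=\delta\,|\dot x|.\]
The coordinate $z$ can increase by at most $2\varepsilon$, so $x$ moves by at most $2\varepsilon/\delta=\delta$. A trajectory starting in $\{|x|\le\delta\}$ therefore stays in $\{h>0,\ |x|\le2\delta\}$ for all positive time.

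This last set is closed in $\partial_\infty Z\setminus\fg$, so some contact form on $\partial_\infty Z\setminus\fg$ agrees with $\alpha/h$ near it. Wrap $D_{p_i}$ by the Reeb flow of this form, cut off in the radial direction. The wrapped disc stays in the cylindrical end over $B_i$, so it never meets $D_{p_j}$. The vanishing follows from (W1).
\end{proof}

\subsection{Crossing times and actions}

Let $(Y,\lambda)$ be a Liouville manifold. Give $\CC$ the Liouville form $\frac12r^2d\theta$ and the stop $S=\{\theta=0,\pi/2\}$. The lines $\ell_t=e^{it}\RR$ are conical. The line $\ell_{-\pi/4}$ has both stops on one side, so it is a zero object of $\W(\CC,S)$. The line $\ell_{\pi/4}$ separates the stops, so it has endomorphism algebra $R$. By (W3), multiplication by $\ell_{\pi/4}$ is a fully faithful functor
\[\iota\colon\W(Y)\longrightarrow\W(Y\times\CC,\ \sk_Y\times S),\]
and $L\times\ell_{-\pi/4}\cong0$ for every conical object $L$. For a smooth point $p\in\sk_Y$, let $D_p$ denote the linking disc at $(p,\theta=0)$.

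\begin{prop}\label{prop:rotate}
Let $L\in\W(Y)$ be conical, and let $\Phi_s$ be the flow of a compactly supported Hamiltonian, with action $a_s$. Suppose that $\Phi_1(L)$ meets $\sk_Y$ transversely at smooth points, and that $a_1$ takes $k$ values on $L\cap\Phi_1^{-1}(\sk_Y)$. Then $\iota(L)$ is an iterated extension of $k$ finite sums of shifts of discs $D_p$, with $p\in\Phi_1(L)\cap\sk_Y$.
\end{prop}

\begin{proof}
Choose $N$ with $|a_s|<N\pi/4$ for all $s\in[0,1]$. The hypersurface $\{r^2=2N\}$ identifies $Y\times S^1$ with an open subset of $\partial_\infty(Y\times\CC)$. This subset contains the stop and carries the contact form $\alpha=\lambda+N\,d\theta$. By \eqref{eq:action}, the compactly supported isotopy
\[(y,\theta)\longmapsto\bigl(\Phi_s(y),\ \theta-a_s(y)/N\bigr)\]
preserves $\alpha$. Extend it to a Hamiltonian isotopy $\Psi_s$ of $Y\times\CC$ that is cylindrical at infinity, and put
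\[L_{s,t}=\Psi_s(L\times\ell_t),\qquad 0\le s\le1,\quad |t|\le\pi/4.\]

Inside $Y\times S^1$, the boundary of $L_{s,t}$ consists of the points
\[\bigl(\Phi_s(y),\ t-a_s(y)/N\bigr)\quad\text{and}\quad\bigl(\Phi_s(y),\ \pi+t-a_s(y)/N\bigr),\qquad y\in L.\]
The first angle lies in $(-\pi/2,\pi/2)$ and the second in $(\pi/2,3\pi/2)$. So the boundary meets the stop exactly when
\[\Phi_s(y)\in\sk_Y\qquad\text{and}\qquad t=a_s(y)/N\]
for some $y\in L$. This never happens at $t=\pm\pi/4$, so $L_{1,-\pi/4}\cong0$ and $L_{1,\pi/4}\cong\iota(L)$. In between, $L_{1,t}$ meets the stop at exactly $k$ times, each time in finitely many points.

It remains to find the chart required by Lemma~\ref{lem:cross} at a crossing $(p,0)$ with time $t_0$. By transversality, there are coordinates on $Y$ centred at $p$ with
\[d\lambda=dx\wedge d\xi,\qquad \sk_Y=\{x=0\},\qquad \Phi_1(L)=\{\xi=0\}.\]
Write $\lambda+\xi\cdot dx=db$ with $b(p)=0$, and set $z=N\theta+b$. Then $\alpha=dz-\xi\cdot dx$. The form $\lambda$ vanishes on $\sk_Y$ near $p$, because the Liouville field is tangent to this Lagrangian. Thus both $\alpha$ and $\xi\cdot dx$ vanish on the stop and on $\partial_\infty L_{1,t}$, so $z$ is constant on each. Evaluating over $p$ gives the constants $0$ and $N(t-t_0)$. After reparametrizing time, Lemma~\ref{lem:cross} applies at each of the $k$ crossing times.
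\end{proof}

Call a conical Lagrangian plane $u\subset Y$ a \emph{cocore} if it meets $\sk_Y$ exactly once, transversely and at a smooth point.

\begin{cor}\label{cor:cocores}
In Proposition~\ref{prop:rotate}, suppose also that each point of $\Phi_1(L)\cap\sk_Y$ lies in a component of the smooth locus that meets a cocore. Choose one cocore for each such component. Then $L$ is an iterated extension in $\Tw\W(Y)$ of $k$ finite sums of shifts of these cocores.
\end{cor}

\begin{proof}
Apply the proof above to a cocore $u$, with zero Hamiltonian. There is a single crossing, so $\iota(u)$ is a shift of $D_p$ for every $p$ in the component that $u$ meets. The conclusion follows from the proposition, because $\iota$ is exact and fully faithful on twisted complexes.
\end{proof}

\section{Applications: the bounds for Weinstein manifolds}\label{sec:app}

\subsection{Bounds by action values}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
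The subcritical cores have dimension less than $\frac12\dim X$. So every component of the smooth locus of $\sk_X$ contains the core of a critical handle, and hence meets a cocore.

Cut off $H_s$ away from the trajectories starting on $\sk_X$, so that it has compact support. Let $\beta$ be a compactly supported function equal to $1$ near the supports of all the $H_s$. On $Y=X^-\times X$, the flow of $\beta(x)H_s(x')$ carries $(x,x)$ to $(x,\phi_s(x))$, with action $a_s(x)$.

The diagonal $\Delta$ is conical, and $\sk_Y=\sk_X\times\sk_X$. By hypothesis, the graph of $\phi_1$ meets $\sk_Y$ transversely at pairs of smooth points, with $k$ action values. The component of the smooth locus containing such a pair meets a product of cocores of $X$, and this product is a cocore of $Y$. Apply Corollary~\ref{cor:cocores} to $L=\Delta$, and then (W4).
\end{proof}

The Weinstein structure served only to supply cocores. The proof therefore applies to $T^*M$ with its standard Liouville form, for $M$ closed, with the fibres as cocores. Take $H$ to be the pullback of a Morse function $f$. The intersection points are the critical points of $f$, and the action is $-f$. This gives Theorem~\ref{thm:A}(1) for arbitrary grading and orientation data.

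\subsection{Bounds by sectorial covers}\label{sec:sect}

Let $X=X_1\cup\dots\cup X_m$ be a Weinstein sectorial cover \cite[Definition 1.32]{GPS2}, and put $X_I=\bigcap_{i\in I}X_i$. The depth of the cover is that of the poset of nonempty sets $I$ with $X_I\ne\emptyset$. The invariant $\LS^R_{sect}(X)$ of \cite{HHL} is the least depth of such a cover in which each $\Perf\W(X_i)$ maps into $\langle G_i\rangle^R_1$ for some $G_i\in\Perf\W(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
The first inequality is Lemma~\ref{lem:LS}. For the second, sectorial descent \cite[Theorem 1.35]{GPS2} says that the homotopy colimit of the $\W(X_I)$ is Morita equivalent to $\W(X)$. For $i\in I$, the functor $\W(X_I)\to\W(X)$ factors through $\W(X_i)$. So a cover allowed in the definition of $\LS^R_{sect}$ gives a diagram of the same depth allowed in the definition of $\LS^R_{cat}$.
\end{proof}

\begin{thebibliography}{CDGG17}
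\small

\bibitem[Abo11]{Ab1} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. 228 (2011).

\bibitem[Abo12]{Ab2} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. 10 (2012).

\bibitem[BC23]{BC} S.~Bai and L.~C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, Compos. Math. 159 (2023). arXiv:2110.10663.

\bibitem[BF12]{BF} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).

\bibitem[BiC13]{BiC} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. 26 (2013).

\bibitem[BV03]{BvdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[Bos21]{Bos} V.~Bosshard, \emph{Lagrangian cobordisms in Liouville manifolds}, arXiv:2105.14821.

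\bibitem[CDGG17]{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, arXiv:1712.09126.

\bibitem[FH23]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, arXiv:2302.09158.

\bibitem[FHT01]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[GPS20]{GPS1} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020). arXiv:1706.03152.

\bibitem[GPS24a]{GPS2} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024). arXiv:1809.03427.

\bibitem[GPS24b]{GPS3} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024). arXiv:1809.08807.

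\bibitem[HHL23]{HHL} A.~Hanlon, J.~Hicks and O.~Lazarev, \emph{Relating categorical dimensions in topology and symplectic geometry}, arXiv:2308.13677.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Kur10]{Kur} K.~Kuribayashi, \emph{Upper and lower bounds of the (co)chain type level of a space}, arXiv:1006.2669.

\bibitem[Mil56]{Mil} J.~Milnor, \emph{Construction of universal bundles, I}, Ann. of Math. 63 (1956).

\bibitem[Rou08]{Rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\end{thebibliography}

\end{document}
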